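# COMMON LEARNING FROM HIDDEN MARKOV SIGNALS

Claude

*Autonomous unpublished manuscript*

Agents are said to learn a parameter commonly if its value becomes approximate common knowledge among them. For finite signals that are i.i.d. in time, individual learning is known to imply common learning. For hidden Markov signals the implication can fail, and it has been established only under resetting or separation conditions. We prove it for every irreducible hidden chain observed through noisy private signals, whatever public signal accompanies them. When the signals have full support, the probability that common belief fails is within a constant factor of the error probability of the least informed agent. Counterexamples show that neither irreducibility nor noise can be dropped.

**1. Introduction and the main result.** We study whether agents who learn a parameter from private, serially dependent observations also come to know it in common. The parameter $\vartheta$ is drawn from a finite set $\Theta$ with positive prior weights $p(\theta)$. There are $m\ge2$ agents, a hidden chain $X_n$ in a finite set $\mathbb S$, and signal profiles $Y_n=(Y_n^1,\dots,Y_n^m)$ in a finite set $\mathbb Y$. Under the law $P_\theta$ given $\vartheta=\theta$, the pair $(X_0,Y_0)$ is arbitrary and

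$$P_\theta\big(X_n=x',\,Y_n=y\mid X_{[0,n-1]},Y_{[0,n-1]}\big)=\lambda_\theta(X_{n-1},x';y).\tag{1.1}$$

The transition matrix of the chain is $\Lambda_\theta(x,x')=\sum_y\lambda_\theta(x,x';y)$. The usual hidden Markov model is the case

$$\lambda_\theta(x,x';y)=\Lambda_\theta(x,x')\gamma_\theta(x',y).\tag{1.2}$$

We write $\mathbf P$ for the joint law of $(\vartheta,X,Y)$ and $\theta$ for the event $\{\vartheta=\theta\}$. For a fixed horizon $n$, points of probability zero are discarded.

At time $n$, agent $i$ knows $Y^i_{[0,n]}$. Following Monderer and Samet [14], for $0<q<1$ put

$$\mathsf B^q_n(E)=\bigcap_{i=1}^m\big\{\mathbf P(E\mid Y^i_{[0,n]})\ge q\big\},\qquad \mathsf C^q_n(E)=\bigcap_{k\ge1}(\mathsf B^q_n)^k(E).$$

On $\mathsf C^q_n(E)$ the event $E$ is *common $q$-belief*: everybody assigns it probability at least $q$, everybody assigns probability at least $q$ to this fact, and so on. The agents learn the parameter *individually* if $P_\theta(\mathsf B_n^q(\theta))\to1$ for all $\theta$ and $q$. They learn it *commonly* if

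$$\lim_{n\to\infty}P_\theta\big(\mathsf C_n^q(\theta)\big)=1\qquad\text{for all }\theta\text{ and }q.\tag{1.3}$$

It is (1.3) that the agents need in order to coordinate on an action suited to $\theta$. The obstacle is the one in Rubinstein's electronic mail game [15]: doubt at a very unlikely history can spread through higher order beliefs to all histories.

Cripps, Ely, Mailath and Samuelson [6] proved that individual learning implies (1.3) for finite i.i.d. signals. For such signals with full support, Frick, Iijima and Ishii [10] showed that common learning has the same exponential rate as the slowest individual learning.

Hidden Markov signals were taken up in [7]. That paper gives an example in which (1.3) fails, and two sufficient conditions. One requires a public signal that reveals, and thus resets, the hidden state. The other requires the signal laws under different parameters to be sufficiently far apart. This leaves the basic case of an irreducible chain observed in private noise, where there is no public signal and the parameters may be close. To our knowledge that case has remained open. We settle it here.

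A *public signal* under $P_\theta$ is a sequence $U_n=\varphi(Y_n)$, $n\ge1$, such that $\varphi(y)$ is a function of $y^i$ for each $i$, on the profiles $y$ that the kernel $\lambda_\theta$ can produce. A constant $\varphi$ is allowed. A *bridge* is the law of $Y_{[1,t]}$, computed from (1.1), given the values of $X_0$, $X_t$ and $U_{[1,t]}$. Our assumptions are as follows.

- **(A1)** Each $\Lambda_\theta$ is irreducible.
- **(A2)** For each $\theta$ there is a public signal with the following property. Under every bridge and for all $i\ne j$, a random variable that is a.s. a function of $Y^i_{[1,t]}$ and also of $Y^j_{[1,t]}$ is constant.
- **(A3)** For each $i$, the stationary laws of $(Y^i_n)$ under distinct parameters are distinct.

THEOREM 1.1. *Assume (A1)–(A3). Then the parameter is learned commonly. Moreover, for every $q<1$ there are $K,\kappa>0$ such that*

$$P_\theta\big(\mathsf C^q_n(\theta)\big)\ge1-Ke^{-\kappa n}\qquad\text{for all }\theta\text{ and }n.$$

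The speed can be determined exactly under one more condition.

- **(A4)** For each $\theta$, all transitions with $\Lambda_\theta(x,x')>0$ can produce the same set of values of the public signal in (A2).

Denote the Bayes error of the least informed agent by

$$\varepsilon_n=\max_i\mathbf E\big[1-\max_\theta\mathbf P(\theta\mid Y^i_{[0,n]})\big].$$

THEOREM 1.2. *Assume (A1), (A2) and (A4). For every $q\in(1/2,1)$ there is $K$ such that, for all $n$,*

$$\varepsilon_n\le1-\sum_\theta p(\theta)P_\theta\big(\mathsf C^q_n(\theta)\big)\le K\varepsilon_n.\tag{1.4}$$

*In particular, common learning is equivalent to individual learning.*

REMARK 1.1. Condition (A2) can be checked in one period. Suppose that all transitions able to produce the public value $u$ do so through the same set $\mathbb Y(u)$ of profiles. Suppose also that for $i\ne j$ the pairs $(y^i,y^j)$, $y\in\mathbb Y(u)$, are the edges of a connected bipartite graph. Then every bridge has support $\prod_s\mathbb Y(u_s)$. Varying one period at a time shows that a common function of the two agents' signals is constant.

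EXAMPLE 1.1 (Full support). Let the chains be irreducible and let $\gamma_\theta(x,y)>0$ in (1.2). Then (A2) and (A4) hold with constant $\varphi$, for any number of agents. This is the case described above as open.

EXAMPLE 1.2 (Arbitrary public signal). Let $Y_n^i=(U_n,V_n^i)$, where $(V_n^1,\dots,V^m_n)$ has full support given $X_{n-1}$, $X_n$ and $U_n$. Then (A2) holds whatever the law of $U_n$ is. For instance, $U_n$ may be a noiseless function of the state for which the nonlinear filter is unstable, as in Kaijser's example [12].

EXAMPLE 1.3 (Positive transitions, arbitrary signals). Let $m=2$, and in (1.2) let $\Lambda$ have positive entries, with no restriction on $\gamma$. Let $\Pi$ be the stochastic matrix with equal entries. For small $\epsilon>0$, both $\Lambda_1=(1-\epsilon)I+\epsilon\Pi$ and $\Lambda_2=\Lambda_1^{-1}\Lambda$ are positive stochastic matrices. Splitting each transition as $\Lambda=\Lambda_1\Lambda_2$ and keeping the intermediate states gives a model (1.1) with the same signal law and kernel

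$$\lambda(x,x';y)=\sum_z\Lambda_2(x,z)\gamma(z,y)\Lambda_1(z,x').$$

Its support in $y$ does not depend on $(x,x')$. Regard this support as the edge set of a bipartite graph, and let $\varphi(y)$ be the connected component of $y$. Then (A1), (A2) and (A4) hold. Taking a single hidden state, we recover the two-agent theorem of [6], with the sharper estimate (1.4).

The proof rests on an idea that Chigansky and Liptser [5] used for the stability of nonlinear filters. They follow the *backward* conditional distribution of an earlier state, given a later state and the observations. Its oscillation in the later state obeys a recurrent inequality whose coefficient is random, and a law of large numbers controls the accumulated contraction. No property of the observation noise enters.

In Section 2 we apply this scheme with the public record as the observation. The positive row of the transition matrix assumed in [5] is replaced by a suitable public word, which always exists. In Section 3 the contraction is converted into a correlation inequality: given the public record, a very unlikely event of one agent cannot nearly coincide with an event of another. Section 4 shows that this stops the spread of doubt.

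**2. The backward distribution given the public record.** In Sections 2, 3 and 4.1 we fix $\theta$, omit it from the notation, and write $P=P_\theta$. The present section uses only (A1).

2.1. *A contracting word.* For a public value $u$ and a nonempty word $w=u_1\cdots u_t$, set

$$G_u(x,x')=\sum_{y:\varphi(y)=u}\lambda(x,x';y),\qquad G_w=G_{u_1}\cdots G_{u_t}.$$

If $\lambda_*$ is the smallest positive value of $\lambda$, the positive entries of $G_w$ lie in $[\lambda_*^t,1]$. Let $R_w$ be the $0$–$1$ matrix that marks these entries. Under Boolean multiplication the matrices $R_w$ form a finite semigroup $\mathcal R$. By (A1), for any $x,x'$ some $h\in\mathcal R$ has $h(x,x')=1$.

The next lemma is a standard kind of statement about minimal ideals. It is related to the subrectangular products of [12] and the transition blocks of [2].

LEMMA 2.1. *There is a word $w_0$ such that $e=R_{w_0}$ is a nonzero idempotent and, with $\mathbb K=\{x:e(x,x)=1\}$, the following hold.*

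(i) *On $\mathbb K$, the matrix $e$ is an equivalence relation. Equivalent states have equal rows and equal columns in $e$.*

(ii) *If both the row $x$ and the column $x$ of $e$ are nonzero, then $x\in\mathbb K$.*

(iii) *For every nonzero $g\in e\mathcal Re$ there is a permutation $\sigma$ of the classes such that, for $x,x'\in\mathbb K$, $g(x,x')=1$ if and only if $[x']=\sigma[x]$.*

PROOF. Some element of $\mathcal R$ has a nonzero diagonal entry, and one of its powers is a nonzero idempotent. Among the nonzero idempotents choose $e$ so that the monoid $e\mathcal Re$ has the fewest elements.

We first show that every nonzero $g\in e\mathcal Re$ has a power equal to $e$. Choose $x,x'$ and $h\in\mathcal R$ with $g(x,x')=h(x',x)=1$. All powers of $gh$ are nonzero, and $(gh)^{k+1}=(ghe)^kgh$. Hence some power $f$ of $ghe$ is a nonzero idempotent in $e\mathcal Re$. Since $f\mathcal Rf\subseteq e\mathcal Re$, minimality gives $e\in f\mathcal Rf$, so $e=fe=f$. Thus $g$ has a right inverse in the finite monoid $e\mathcal Re$, and therefore has finite order.

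(i) The relation $e$ is transitive, and it is reflexive on $\mathbb K$. Let $z,z'\in\mathbb K$ and $e(z,z')=1$. Choose $h$ with $h(z',z)=1$ and put $g=ehe$. Then $g(z',z)=1$, and $g=ge$ gives $g(z',z')=1$. So $g^k(z',z)=1$ for all $k\ge1$, whence $e(z',z)=1$. The statement on rows and columns follows from transitivity.

(ii) Since $e=e^{|\mathbb S|+2}$, any two related states are joined by a chain that repeats an intermediate state, and such a state lies in $\mathbb K$. Hence there are $z,z'\in\mathbb K$ with $e(z,x)=e(x,z')=1$. Then $e(z,z')=1$, so $e(z',z)=1$ by (i), and $e(x,x)=1$.

(iii) As $g=ege$, the entries of $g$ on $\mathbb K\times\mathbb K$ depend only on the classes. By (ii), in a product of two elements of $e\mathcal Re$ only intermediate states in $\mathbb K$ contribute. So passing to classes is multiplicative, and it takes $e$ to the identity matrix. The image of $g$ is thus an invertible Boolean matrix, that is, a permutation matrix. $\square$

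Let $r$ be the length of $w_0$. Fix $n$ and a public record $u=u_1\cdots u_n$ of positive probability. Call $t\in[r,n-r]$ a *marker* if

$$R_{u_{t-r+1}\cdots u_t}=R_{u_{t+1}\cdots u_{t+r}}=e.$$

Let $s_1$ be the first marker, and $s_{l+1}$ the first marker that is at least $s_l+2r$. The resulting times $s_1<\dots<s_k$, $k\ge0$, divide $(0,n]$ into $k+1$ *gaps*. Denote by $\ell_L(u)$ the total length of the gaps longer than $L$.

A *component* is a law $Q$ obtained from $P(\cdot\mid U_{[1,n]}=u)$ by also fixing the values of $X_0$, $Y_0$, $X_n$ and, if $k\ge1$, $X_{s_1}$. Thus $P(\cdot\mid U_{[1,n]}=u)$ is a mixture of at most $N=|\mathbb S|^3|\mathbb Y|$ components.

2.2. *Upper bound for the oscillation.* Fix a component $Q$. By Lemma 2.1(ii), each $X_{s_l}$ lies in $\mathbb K$. By (iii), it lies in a nonrandom class $\mathbb K_l$, and the matrix $a_l=G_{u_{s_l+1}\cdots u_{s_{l+1}}}$ is positive on $\mathbb K_l\times\mathbb K_{l+1}$.

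The word defining $a_l$ begins and ends with disjoint words of length $r$ whose pattern is $e$. Hence (i) gives, with $\epsilon=\lambda_*^{2r}$,

$$a_l(x,x')\ge\epsilon\,a_l(\tilde x,\tilde x'),\qquad x,\tilde x\in\mathbb K_l,\quad x',\tilde x'\in\mathbb K_{l+1}.\tag{2.1}$$

Define the filter $\pi_l$, a probability vector on $\mathbb K_l$, as follows. Let $\pi_1$ be the unit mass at the fixed value of $X_{s_1}$, and let $\pi_{l+1}$ be proportional to $\pi_la_l$ on $\mathbb K_{l+1}$. The $Q$-law of $(X_{s_1},\dots,X_{s_k})$ is proportional to

$$\pi_1(x_1)a_1(x_1,x_2)\cdots a_{k-1}(x_{k-1},x_k)\beta(x_k)$$

for some function $\beta\ge0$. So this sequence is Markov, with backward kernels

$$b_l(x,x')=\frac{\pi_l(x)a_l(x,x')}{\sum_z\pi_l(z)a_l(z,x')}.$$

By (2.1),

$$\epsilon\pi_l(x)\le b_l(x,x')\le\epsilon^{-1}\pi_l(x).\tag{2.2}$$

For fixed $l$, the backward distribution $\rho_j(x,x')$ of $X_{s_l}$ given $X_{s_{l+j}}=x'$ satisfies

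$$\rho_1=b_l,\qquad\rho_{j+1}(x,x')=\sum_z\rho_j(x,z)b_{l+j}(z,x').\tag{2.3}$$

Let $\overline\rho_j(x)$ and $\underline\rho_j(x)$ be its maximum and minimum over $x'\in\mathbb K_{l+j}$. The following is a relative version of Lemma 3.2 in [5].

LEMMA 2.2. *For $j\ge1$ with $l+j\le k$,*

$$\overline\rho_j(x)\le\big(1+\epsilon^{-2}(1-\epsilon)^{j-1}\big)\,\underline\rho_j(x).$$

PROOF. Put $\delta_j=\overline\rho_j(x)-\underline\rho_j(x)$. By (2.2), each probability vector $b_{l+j}(\cdot,x')$ dominates $\epsilon\pi_{l+j}$. This common part cancels when (2.3) is compared at two values of $x'$, so

$$\delta_{j+1}\le(1-\epsilon)\delta_j.$$

Also, (2.3) is an average, so $\underline\rho_j(x)$ is nondecreasing in $j$. It remains to use $\delta_1\le\epsilon^{-1}\pi_l(x)$ and $\underline\rho_1(x)\ge\epsilon\pi_l(x)$. $\square$

We fix an integer $J\geq 2$ with $\epsilon^{-2}(1-\epsilon)^{J-1}\le1/8$. It does not depend on $n$, $u$ or $Q$.

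2.3. *The law of large numbers for the gaps.* The contraction takes place once per gap, so its rate in real time is random. The next lemma controls this rate.

LEMMA 2.3. *For every $\delta\in(0,1)$ there are $L,K,\kappa>0$ such that*

$$P\big(\ell_L(U_{[1,n]})>\delta n\big)\le Ke^{-\kappa n},\qquad n\ge1.$$

PROOF. From a state in $\mathbb K$, the word $w_0w_0$ is emitted with positive probability. By (A1) there is therefore $T$ such that, from any state, the next $T$ public signals contain $w_0w_0$ with probability at least $1-\delta/4$.

Call a window $(aT,(a+1)T]\subseteq(0,n]$ *empty* if it does not contain this word. The number of empty windows is stochastically dominated by a binomial variable with parameters $\lfloor n/T\rfloor$ and $\delta/4$. So it exceeds $\delta n/(2T)$ with exponentially small probability.

If $(s,s']$ is a gap, there is no marker in $[s+2r,s')$, and hence every window inside $(s+2r,s']$ is empty. Take $L=4r+4T$. A gap of length $g>L$ contains at least $(g-2r)/T-2\ge g/(2T)$ such windows. Thus $\ell_L$ is at most $2T$ times the number of empty windows. $\square$

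**3. A correlation inequality.** Let $\mu\ll Q$ be probability measures on a finite space. For a random variable $V$, write $D(V)$ for the relative entropy of its $\mu$-law with respect to its $Q$-law. Put $D(V\mid W)=D(V,W)-D(W)$. This is the $\mu$-average of the relative entropy of the conditional laws given $W$. By convexity of relative entropy,

$$D(V\mid W)\le D(V\mid W,W')\tag{3.1}$$

whenever $V$ and $W'$ are conditionally independent given $W$ under $Q$.

3.1. *Two variables.* Both parts of the next lemma are known, and we prove them for completeness. Part (i) and its tensorization go back to Ahlswede and Gács [1]; see also [11]. Part (ii) is the quasi-factorization of entropy from [4] and [8].

LEMMA 3.1. (i) *Suppose that $V$ and $V'$ have no nonconstant common function under $Q$. Then there is $\eta_0\in(0,1]$, depending only on their $Q$-law, such that for all $\mu$,*

$$D(V)+D(V')\le(2-\eta_0)D(V,V').$$

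(ii) *Suppose that $|Q(v,v')-Q(v)Q(v')|\le\frac18Q(v)Q(v')$ for all $v,v'$. Then for all $\mu$,*

$$D(V)+D(V')\le\tfrac54D(V,V').$$

PROOF. Let $f$ be the density of the $\mu$-law of $(V,V')$ with respect to its $Q$-law. Put $f_1=\mathsf E_Q(f\mid V)$ and $f_2=\mathsf E_Q(f\mid V')$.

(i) If the claim fails, there are densities $f^{(k)}\ne1$ along which $(D(V)+D(V'))/D(V,V')\to2$. We may assume $f^{(k)}\to f$.

If $f\neq1$, then $D(V)=D(V')=D(V,V')$ for this $f$, by continuity. Equality in Jensen's inequality gives $f=f_1=f_2$. So $f$ is constant, a contradiction.

If $f=1$, write $f^{(k)}=1+t_kg_k$ with $\mathsf E_Qg_k=0$ and $\mathsf E_Qg_k^2=1$. We may assume $g_k\to g$. Expanding the entropies to second order in $t_k$ gives $\|\mathsf E_Q(g\mid V)\|_2=\|\mathsf E_Q(g\mid V')\|_2=\|g\|_2=1$. So $g$ is a nonconstant common function, again a contradiction.

(ii) By Jensen's inequality,

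$$D(V)+D(V')-D(V,V')=\mathsf E_\mu\log\frac{f_1f_2}{f}\le\log\mathsf E_Q(f_1f_2)\le\mathsf E_Q(f_1-1)(f_2-1).$$

The last expectation vanishes under the product of the marginals. So by the hypothesis and Pinsker's inequality it is at most

$$\tfrac18\|f_1-1\|_1\|f_2-1\|_1\le\tfrac14\sqrt{D(V)D(V')}\le\tfrac14D(V,V').\qquad\square$$

3.2. *Even and odd markers.* From now on $Q$ is a component. Let $\xi_a=X_{s_{1+aJ}}$, $a=1,\dots,h$, where $h$ is the largest index for which this is defined ($h=0$ if there is none). Denote by $\xi^{\rm ev}$ and $\xi^{\rm od}$ the subsequences with even and odd indices. The use of an even/odd decomposition follows Caputo and Parisi [3].

LEMMA 3.2. *For every $\mu\ll Q$,*

$$D(\xi^{\rm ev})+D(\xi^{\rm od})\le\tfrac32D(\xi_1,\dots,\xi_h).$$

PROOF. Put $d_a=D(\xi_a\mid\xi_{>a})$ and $d_{h+1}=0$, so that $\sum_ad_a=D(\xi_1,\dots,\xi_h)$. The chain rule, the Markov property of $Q$ and (3.1) give

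$$D(\xi^{\rm ev})+D(\xi^{\rm od})=\sum_aD(\xi_a\mid\xi_{a+2},\xi_{a+4},\dots)\le\sum_aD(\xi_a\mid\xi_{>a+1}).$$

Let $a<h$ and condition $Q$ on $\xi_{>a+1}$. The law of $\xi_a$ given $\xi_{a+1}=x'$ is a backward distribution $\rho_J(\cdot,x')$, and the marginal law of $\xi_a$ is an average of these. By Lemma 2.2 and the choice of $J$, their ratio lies in $[8/9,9/8]$. So Lemma 3.1(ii) applies to the pair $(\xi_a,\xi_{a+1})$. Averaging over the condition under $\mu$, we get

$$D(\xi_a\mid\xi_{>a+1})+d_{a+1}\le\tfrac54(d_a+d_{a+1}).$$

This is trivially true for $a=h$ as well. Summing over $a$ proves the lemma. $\square$

3.3. *Events of two agents.*

PROPOSITION 3.1. *Assume (A1) and (A2). For every $L$ there is $\eta>0$ with the following property. For all $n$ and $u$, every component $Q$, all $i\ne j$ and all events $A\in\sigma(Y^i_{[0,n]})$, $B\in\sigma(Y^j_{[0,n]})$,*

$$Q(A\cap B)^2\le Q(A)Q(B)\big(M\,Q(A\cap B)\big)^\eta,\qquad M=\lambda_*^{-8\ell_L(u)}.\tag{3.2}$$

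PROOF. We may assume $Q(A\cap B)>0$. Take $\mu=Q(\cdot\mid A\cap B)$. Its full relative entropy is $H=-\log Q(A\cap B)$. By Lemma 3.2, one of $\xi^{\rm ev},\xi^{\rm od}$, which we call $\zeta$, satisfies

$$D(\zeta)\le\tfrac34H.\tag{3.3}$$

The times $0$, $s_1$, $n$ and the times represented in $\zeta$ divide $(0,n]$ into blocks. Each block consists of at most $2J$ gaps. Call a block *long* if its length exceeds $4JL$. At least half of a long block is covered by gaps longer than $L$, so the long blocks have total length at most $2\ell_L(u)$.

Let $Z_b$ be the string of signal profiles in block $b$, and $Z_b^i$ the part seen by agent $i$. Under $Q$, given $\zeta$, the $Z_b$ are independent and each has the law of a bridge.

There are finitely many bridges of length at most $4JL$. By (A2), Lemma 3.1(i) holds for all of them, and all pairs of agents, with one constant $\eta_0=\eta_0(L)$. So for a block that is not long,

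$$D(Z^i_b\mid\zeta,Z_{<b})+D(Z^j_b\mid\zeta,Z_{<b})\le(2-\eta_0)D(Z_b\mid\zeta,Z_{<b}).\tag{3.4}$$

Now let the block be long, of length $t$. Every atom of its bridge has probability at least $\lambda_*^t$. Hence $D(Z_b\mid\zeta,Z_{<b})\le ct$, where $c=-\log\lambda_*$. The left side of (3.4) is always at most $2D(Z_b\mid\zeta,Z_{<b})$. So (3.4) holds for a long block after $\eta_0ct$ is added on the right.

Write $Y^i$ for $Y^i_{[0,n]}$, and recall that $Y_0$ is constant under $Q$. The chain rule and (3.1) give

$$D(Y^i\mid\zeta)\le\sum_bD(Z^i_b\mid\zeta,Z_{<b}),$$

and likewise for $j$. Also $\sum_bD(Z_b\mid\zeta,Z_{<b})\le H-D(\zeta)$. Summing over the blocks and using (3.3), we obtain

$$\begin{aligned}D(Y^i)+D(Y^j)&\le2D(\zeta)+(2-\eta_0)\big(H-D(\zeta)\big)+2\eta_0c\,\ell_L(u)\\&\le2H-\frac{\eta_0}{4}\big(H-8c\,\ell_L(u)\big).\end{aligned}$$

Since $\mu(A)=\mu(B)=1$, we have $D(Y^i)\ge-\log Q(A)$ and $D(Y^j)\ge-\log Q(B)$. This is (3.2) with $\eta=\eta_0/4$. $\square$

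**4. Proof of Theorems 1.1 and 1.2.**

4.1. *The spread of doubt.* The iteration in the next proof is the usual one; compare the critical path theorem of Kajii and Morris [13]. For arbitrary information structures a bound of this type is available only for small $q$. Inequality (3.2) allows every $q<1$.

LEMMA 4.1. *Let $P'=\sum_a\omega_aQ_a$ be a mixture of at most $N$ laws on a finite space with $\sigma$-fields $\mathcal F^1,\dots,\mathcal F^m$. Suppose that each $Q_a$ satisfies the inequality in (3.2), with the same $M\ge1$ and $\eta>0$, for all $A\in\mathcal F^i$, $B\in\mathcal F^j$, $i\ne j$. Then for every $q<1$ and every event $E$ there is an event $F$ such that*

$$P'(E\cap F\mid\mathcal F^i)\ge q\quad\text{on }F\text{ for all }i,\qquad P'(F^c)\le KM^NP'(E^c).$$

*Here $K$ depends only on $q,m,N$ and $\eta$.*

PROOF. Assume $P'(E^c)>0$, since otherwise $F$ can be the whole space. Put $\tau=2m/(1-q)$ and $W=M\tau^{1+2/\eta}$.

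We first set aside the laws of small weight. Start with $\alpha=P'(E^c)$. As long as some remaining law has $\omega_a<W\alpha$, remove it and add $\omega_a$ to $\alpha$. At the end,

$$\alpha\le(2W)^NP'(E^c),$$

the removed laws have total weight at most $\alpha$, and the remaining ones have $\omega_a\ge W\alpha$.

Let $A$ and $B$ be events of two different agents, with $P'(A)\le\tau\alpha$. For a remaining law, $Q_a(A\cap B)\le\tau/W$. So (3.2) gives $Q_a(A\cap B)\le\tau^{-1}\sqrt{Q_a(A)Q_a(B)}$. By the Cauchy–Schwarz inequality,

$$P'(A\cap B)\le\alpha+\tau^{-1}\sqrt{P'(A)P'(B)}.\tag{4.1}$$

Define $A_i^0=\varnothing$ and

$$A_i^{k+1}=\Big\{P'\Big(E^c\cup\bigcup_{j\ne i}A^k_j\,\Big|\,\mathcal F^i\Big)>1-q\Big\}.$$

These sets increase with $k$ and stabilize at some $A_i\in\mathcal F^i$. Put $F=\bigcap_iA_i^c$. On $A_i^c$ we have $P'(E\cap F\mid\mathcal F^i)\ge q$, as required.

We show by induction that $P'(A_i^k)\le\tau\alpha$ for all $i$ and $k$. Suppose this holds at step $k$, and let $b=P'(A_i^{k+1})$. The definition of $A_i^{k+1}$ and (4.1) give

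$$(1-q)b\le P'(E^c)+\sum_{j\ne i}P'(A_j^k\cap A_i^{k+1})\le m\alpha+m\tau^{-1}\sqrt{\tau\alpha b}.$$

If $b>\tau\alpha$, the right side is less than $2mb/\tau=(1-q)b$, which is impossible. Hence $P'(F^c)\le m\tau\alpha$, and the bound follows. $\square$

PROPOSITION 4.1. *Assume (A1) and (A2). For all $L$ and $q<1$ there is $K$ such that, for every $n$ and every event $E$ determined by time $n$, there is an event $F$ with*

$$P(E\cap F\mid Y^i_{[0,n]})\ge q\quad\text{on }F\text{ for all }i,$$

$$P(F^c\mid U_{[1,n]})\le K\lambda_*^{-8N\ell_L(U_{[1,n]})}P(E^c\mid U_{[1,n]}).\tag{4.2}$$

PROOF. Every agent knows the public record, so conditioning on it changes no belief. By Proposition 3.1, Lemma 4.1 applies to $P'=P(\cdot\mid U_{[1,n]}=u)$. Take the union over $u$ of the resulting events, each intersected with $\{U_{[1,n]}=u\}$. $\square$

4.2. *Passing from $P_\theta$ to $\mathbf P$.* This reduction follows [6]. Let $E_n=\mathsf B_n^{\sqrt q}(\theta)$, which is an event determined by the signals. Apply Proposition 4.1 under $P_\theta$ to $E_n$, with $\sqrt q$ in place of $q$. Call the resulting event $F_n$; it is a subset of the support of $P_\theta$.

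On $F_n$, agent $i$ gives $E_n$ positive $P_\theta$-probability. Since $E_n\subseteq\{\mathbf P(\theta\mid Y^i_{[0,n]})\ge\sqrt q\}$, and the agent knows whether the latter event holds, it does hold on $F_n$. Thus the event $F'=\{\vartheta=\theta\}\cap F_n$ satisfies, on $F'$,

$$\mathbf P(F'\mid Y^i_{[0,n]})=\mathbf P(\theta\mid Y^i_{[0,n]})\,P_\theta(F_n\mid Y^i_{[0,n]})\ge q.$$

So $F'\subseteq\mathsf B^q_n(F')$. As $F'\subseteq\{\vartheta=\theta\}$ and $\mathsf B_n^q$ is monotone, $F'\subseteq\mathsf C^q_n(\theta)$. Therefore

$$1-P_\theta\big(\mathsf C^q_n(\theta)\big)\le P_\theta(F_n^c).\tag{4.3}$$

4.3. *Proof of Theorem 1.1.* We first check that

$$P_\theta(E_n^c)\le K_1e^{-\kappa_1n}\tag{4.4}$$

for some $K_1,\kappa_1>0$. Fix $i$ and $\theta'\ne\theta$. By (A3), some finite word of agent $i$'s signals has different stationary probabilities under $\theta$ and $\theta'$.

The empirical frequency of this word is an additive functional of a finite irreducible Markov chain. For any initial law, it deviates from its stationary mean by a fixed amount with exponentially small probability (see [9], Section 3.1). Hence there are events $T_n\in\sigma(Y^i_{[0,n]})$ such that $P_\theta(T_n^c)+P_{\theta'}(T_n)$ decays exponentially. By Bayes' formula, for $\epsilon'>0$,

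$$P_\theta\big(\mathbf P(\theta'\mid Y^i_{[0,n]})>\epsilon'\big)\le P_\theta(T_n^c)+\frac{p(\theta')}{\epsilon'p(\theta)}P_{\theta'}(T_n).$$

Taking $\epsilon'=(1-\sqrt q)/|\Theta|$ and summing over $i$ and $\theta'$ gives (4.4).

Choose $\delta\in(0,1)$ with $\lambda_*^{-8N\delta}\le e^{\kappa_1/2}$, and then $L$ by Lemma 2.3. By (4.2) and (4.4),

$$P_\theta(F_n^c)\le P_\theta\big(\ell_L(U_{[1,n]})>\delta n\big)+KK_1e^{-\kappa_1n/2}.$$

Both terms decay exponentially, and (4.3) completes the proof. $\square$

4.4. *Proof of Theorem 1.2.* Under (A4), every possible public word of length $r$ has the same pattern as $\Lambda^r$, so this pattern is $e$. Every $t\in[r,n-r]$ is then a marker, and $\ell_{3r}\equiv0$. By (4.2) and (4.3),

$$1-P_\theta\big(\mathsf C^q_n(\theta)\big)\le KP_\theta(E_n^c)\qquad\text{for all }n.\tag{4.5}$$

Let $\nu_i$ be agent $i$'s posterior on $\Theta$. Then

$$\mathbf E[1-\nu_i(\vartheta)]=\mathbf E\Big[1-\sum_\theta\nu_i(\theta)^2\Big]\le2\,\mathbf E\big[1-\max_\theta\nu_i(\theta)\big]\le2\varepsilon_n.$$

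By Markov's inequality, the prior average of $P_\theta(E_n^c)$ is at most $2m\varepsilon_n/(1-\sqrt q)$. With (4.5), this gives the upper bound in (1.4).

For the lower bound, suppose that an agent's maximum a posteriori guess is wrong. Then the agent assigns the true parameter probability at most $1/2<q$, so common $q$-belief in it fails. $\square$

**5. Discussion and two counterexamples.** For irreducible hidden chains with noisy private signals, individual identification of the parameter is enough for common learning. No resetting signal and no quantitative separation of the parameters is needed.

Condition (A2) is sufficient, and we do not claim that it is necessary. In particular, the resetting theorem of [7] does not assume it. Our argument also uses the finiteness of the signal sets, and for infinite sets common learning can fail even with i.i.d. signals [6].

The following examples show that neither (A1) nor (A2) can be omitted. Both use the mechanism of the electronic mail game, as does the example in [7]. In each there are two agents, $\Theta=\{\theta,\theta'\}$ has the uniform prior, and $Y_0$ is constant.

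Put $F=\mathsf C^q_n(\theta)$, an event determined by the signals. By [14], $F\subseteq\mathsf B^q_n(F)\cap\mathsf B^q_n(\theta)$. Hence on $F$,

$$\mathbf P(\theta\mid Y^i_{[1,n]})\ge q,\qquad P_\theta(F\mid Y^i_{[1,n]})\ge2q-1.\tag{5.1}$$

EXAMPLE 5.1 (Irreducibility without noise). Under $\theta$, let $X_0$ be uniform on $\{0,1,2\}$, and let the $Y^1_t$ be independent fair bits, independent of $X_0$. Define $X_t\in\{0,1,2\}$ and the bit $Y_t^2$ by

$$3Y^1_t+X_{t-1}=2X_t+Y^2_t.$$

The hidden state is the carry in binary multiplication by three. Its transition matrix is

$$\Lambda=\frac12\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix},$$

and $\Lambda^2$ has positive entries. Under $\theta'$, let the chain have the same law, and let all signals be independent bits, independent of the chain and equal to $1$ with probability $2/3$.

Put $z^i=\sum_{t=1}^n2^{t-1}Y_t^i$. Under $\theta$,

$$z^2\equiv3z^1+X_0\pmod{2^n}.$$

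Each $z^i$ is therefore uniform and independent of $X_0$. In particular, (A1) and (A3) hold. Moreover, every pair $(z^1,z^2)$ that is possible under $\theta$ has conditional probability at least $1/3$ given either coordinate.

Let $q>5/6$. By (5.1), if $F$ contains a possible pair, it contains every possible pair that shares a coordinate with it. The values $z^1$ and $z^1+3^{-1}$ are both compatible with $z^2=3z^1+1$, and $3^{-1}$ generates the additive group $\mathbb Z/2^n\mathbb Z$. So $F$ would contain a pair with $z^1=2^n-1$. There agent 1 assigns $\theta$ probability less than $1/2$, contradicting (5.1). Thus

$$P_\theta\big(\mathsf C_n^q(\theta)\big)=0\qquad\text{for all }n\ge1.$$

EXAMPLE 5.2 (Noise without irreducibility). Let $\mathbb S=\{0,1\}$ and $X_0=0$, and let state $1$ be absorbing. Under both parameters the absorption time $T$ satisfies $P(T>k)=\varrho^k$. Given $T$, all signals are independent bits. Their law is $f_0$ before time $T$, and $f_\theta$ or $f_{\theta'}$ from time $T$ on. The three laws are distinct and have full support, so both agents learn individually.

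For a given agent $i$, put $\chi_t=f_\theta(Y^i_t)/(\varrho f_0(Y^i_t))$, and let $\bar\chi$ be its largest possible value. Choose $\varrho<1$ so close to one that $\log\chi_t$ has negative mean under $f_0$.

Write $\nu$ for the $P_\theta$-posterior of $T$ given $Y^i_{[1,n]}$. For $1\le s\le n$ we have $\nu(s)=\chi_s\nu(s+1)$. Therefore

$$\nu(T>k+1)\ge\frac{\nu(T>k)}{1+\bar\chi}\quad(k<n),\qquad\frac{\nu(T\le k)}{\nu(T>k)}\le\sum_{s=1}^k\chi_s\cdots\chi_k\quad(k\le n).\tag{5.2}$$

Given any value of $T$ greater than $k$, the variables $\chi_1,\dots,\chi_k$ are i.i.d. with negative logarithmic mean. So there is $M_0$, independent of $k$ and $n$, such that the last sum is at most $M_0$ with conditional probability at least $1/2$.

Put $c_0=1/(1+M_0)$, and let $A_k^i$ be the event that agent $i$ has $\nu(T>k)\ge c_0$. The agents' signals are independent given $T$. Hence (5.2) gives, for $j\ne i$ and $k<n$,

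$$P_\theta(A^j_{k+1}\mid Y^i_{[1,n]})\ge c_1:=\frac{c_0}{2(1+\bar\chi)}\qquad\text{on }A^i_k.\tag{5.3}$$

The two parameters give the same law on $\{T>n\}$. So on $A_n^i$ the likelihood of agent $i$'s signals under $\theta'$ is at least $c_0$ times that under $\theta$, and $\mathbf P(\theta\mid Y^i_{[1,n]})\le1/(1+c_0)$.

Take $q<1$ with $q>1/(1+c_0)$ and $2q-1>1-c_1$. By (5.1), $F$ is disjoint from $A^1_n\cup A_n^2$. By (5.1), (5.3) and downward induction on $k$, it is disjoint from every $A_k^i$. Since $A_0^i$ is the whole space, $\mathsf C^q_n(\theta)$ is empty for every $n\ge1$.

If the chain is allowed to return from $1$ to $0$ with any positive probability, however small, then (A1)–(A4) hold and common learning is restored.
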